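\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\gamma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\rk}{{\bf r}}
\newcommand{\LL}{\mathfrak L}
\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}
\title{Compact groups with Engel sinks of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Engel sink of an element $g$ of a group $G$ is a set that contains all but finitely many terms of the sequence $[x,g],\,[[x,g],g],\dots$ for each $x\in G$. We prove that if every element of a compact group $G$ has an Engel sink generating a subgroup of finite rank, then $G$ is locally nilpotent modulo a closed normal subgroup $N$ of finite rank. No uniform bound on the ranks is assumed; when there is one, the rank of $N$ is bounded in terms of it. We also prove the conjecture of Acciarri and Shumyatsky that a profinite group with procyclic Engel sinks is procyclic-by-(locally nilpotent).
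\end{abstract}
\maketitle

\section*{Introduction}

For elements $x,g$ of a group $G$, put $[x,{}_0g]=x$ and $[x,{}_{n+1}g]=[[x,{}_ng],g]$, where $[x,g]=x^{-1}x^g$. The group is \emph{Engel} if each of these sequences reaches $1$. Finite Engel groups are nilpotent by a theorem of Zorn. The corresponding results for infinite groups lie much deeper: an Engel group is locally nilpotent if it is profinite (Wilson and Zelmanov~\cite{WZ}) or, more generally, compact (Medvedev~\cite{Med}).

A subset of $G$ is an \emph{Engel sink} of $g$ if, for each $x\in G$, it contains $[x,{}_ng]$ for all $n$ beyond some point, which may depend on $x$. Khukhro and Shumyatsky introduced this notion in order to find out whether groups with small sinks are close to being locally nilpotent. When smallness is measured by cardinality, they showed that this is so: a compact group whose elements have finite \cite{KS1}, or just countable \cite{KS3}, Engel sinks is finite-by-(locally nilpotent).

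In \cite{KS2} they turned to smallness measured by rank. The \emph{rank} of a compact group is the least $r$ such that each closed subgroup is topologically generated by $r$ elements. They proved that if the minimal sinks in a finite group $G$ generate subgroups of rank at most $r$, then the nilpotent residual $\g_\infty(G)$ has rank bounded in terms of $r$. For infinite groups the question has been open even for $r=1$. Acciarri and Shumyatsky \cite[Conjecture~1.1]{AS} conjectured that a profinite group with procyclic Engel sinks is procyclic-by-(locally nilpotent), and proved this for finite groups and for soluble pro-$p$ groups. (We recall the analogous statement for finite rank being proposed in lectures of Khukhro, but have no printed reference for it.) More recent work on the subgroups generated by sinks, such as \cite{GT,KS4}, concerns a single element of a finite group.

In this paper we solve the rank problem for all compact groups.

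\begin{theorem}\label{t-main}
Let $G$ be a compact Hausdorff group in which every element has an Engel sink that topologically generates a subgroup of finite rank. Then $G$ has a closed normal subgroup $N$ of finite rank such that $G/N$ is locally nilpotent. If the sinks can be chosen to generate subgroups of rank at most $r$, then $N$ can be chosen of rank bounded in terms of $r$.
\end{theorem}

The converse is clear, because such an $N$ is a sink of every element. For profinite groups and $r=1$ we obtain the exact conclusion conjectured in \cite{AS}.

\begin{theorem}\label{t-cyc}
Let $G$ be a profinite group in which every element has an Engel sink that topologically generates a procyclic subgroup. Then $G$ has a normal procyclic subgroup $N$ such that $G/N$ is locally nilpotent.
\end{theorem}

A finitely generated locally nilpotent profinite group is nilpotent and has finite rank. Thus Theorem~\ref{t-main} contains a criterion for finite rank, which for pro-$p$ groups is a criterion for being $p$-adic analytic.

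\begin{corollary}
A finitely generated profinite group has finite rank if and only if each of its elements has an Engel sink generating a subgroup of finite rank.
\end{corollary}

The main difficulty lies in pronilpotent groups, about which the finite theorem says nothing. A pronilpotent group with finite sinks is simply an Engel group. By contrast, every $p$-adic analytic pro-$p$ group satisfies our hypothesis. Already the group $\Z_p\rtimes(1+p\Z_p)$, for odd $p$, has no open locally nilpotent subgroup, and in it there is no smallest choice of $N$.

In \S\,\ref{s-fg} we show that a finitely generated pro-$p$ group satisfying the hypothesis is analytic. As in \cite{WZ}, we combine Baire's theorem and linearization with a theorem of Zelmanov, but the identity that we linearize holds in a module and not in the group. In \S\,\ref{s-prop} we treat arbitrary pro-$p$ groups by means of the Lie algebras of their finitely generated subgroups. To handle infinitely many primes at once we need a theorem on finite $p$-groups that is uniform in $p$; it is proved in \S\,\ref{s-large}. Profinite groups are dealt with in \S\,\ref{s-prof}, and compact groups in \S\,\ref{s-comp}. The classification of finite simple groups enters only through Theorem~\ref{t-KS} and Lemma~\ref{l-prod}, which are not needed for pronilpotent groups.

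\section{Preliminaries}\label{s-prel}

Subgroups of compact groups are closed, and generation is topological, unless we say otherwise. We write $\rk(X)$ for the rank of $X$; for a Lie ring this means the rank of the additive group. Rank does not increase on passing to sections, and $\rk(X)\leq\rk(Y)+\rk(X/Y)$ for a normal subgroup $Y$. The rank of a profinite group is the supremum of the ranks of its finite quotients, and that of a pronilpotent group is the supremum of the ranks of its Sylow subgroups. A quantity is \emph{$(a,b,\dots)$-bounded} if it has an upper bound depending only on $a,b,\dots$. The letter $r$ denotes a positive integer.

A \emph{sink subgroup} of $g$ is a subgroup that is an Engel sink of $g$. We say that $G$ \emph{has sinks of finite rank} (or \emph{of rank at most $r$}) if each element has a sink subgroup of finite rank (or of rank at most $r$). Both properties pass to subgroups and quotients. We put
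$$E_n(g)=\langle [x,{}_ng]\mid x\in G\rangle .$$
In a finite group each $g$ has a smallest sink subgroup, which we denote by $E(g)$.

\begin{theorem}\label{t-KS}
Let $G$ be a finite group such that $\rk(E(g))\leq r$ for all $g\in G$.
\begin{itemize}
\item[\rm (a)] {\rm\cite{KS2}} The rank of $\g_\infty(G)$ is $r$-bounded.
\item[\rm (b)] {\rm\cite[Theorem~1.2]{AS}} If $r=1$, then $\g_\infty(G)$ is cyclic.
\end{itemize}
\end{theorem}

We use two theorems of Zelmanov and a known consequence of his work.

\begin{theorem}\label{t-Z}
{\rm (a) \cite{Z2}} Let $L$ be a Lie algebra over a field, generated by finitely many elements such that these elements and all commutators in them are ad-nilpotent. If $L$ satisfies a nontrivial polynomial identity, then $L$ is nilpotent.

{\rm (b) \cite{Z1}} An $n$-Engel Lie algebra over $\Q$ is nilpotent.

{\rm (c) \cite{BM}} If the prime $p$ is large enough in terms of $n$, then a finite $p$-group satisfying the law $[x,{}_ny]=1$ has $n$-bounded nilpotency class.
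\end{theorem}

The next lemma is known (see \cite[Ch.~4]{AFG}); we include a short proof.

\begin{lemma}\label{l-prod}
A finite group $G=AB$ that is a product of two subgroups of rank at most $r$ has $r$-bounded rank.
\end{lemma}

\begin{proof}
The rank of a finite group exceeds the largest rank of its Sylow subgroups by at most one \cite{Gur,Luc}. Some Sylow $p$-subgroup of $G$ is a product of Sylow $p$-subgroups of $A$ and $B$ \cite[VI.4.7]{Hup}. So let $G$ be a $p$-group, with Frattini series $\Phi_0=G$, $\Phi_{k+1}=\Phi(\Phi_k)$. The images of $A$ and $B$ in $G/\Phi_k$ have order at most $p^{rk}$, so $|G:\Phi_k|\leq p^{2rk}$. Hence $|\Phi_k:\Phi_{k+1}|\leq p^{4r}$ for some $k$ with $4r+1\leq k\leq 8r+1$. Let $V$ be the intersection of the kernels of all homomorphisms $G\to GL_{4r}(\F_p)$. Then $\Phi_{4r}\leq V$, so $\Phi_k$ is a $4r$-generator normal subgroup contained in $\Phi(V)$. Such a subgroup is powerful \cite[Proposition~2.12]{DDMS}, and therefore has rank at most $4r$ \cite[Theorem~2.9]{DDMS}. Thus $\rk(G)\leq 4r+2r(8r+1)$.
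\end{proof}

\begin{lemma}\label{l-mult}
If $g,h$ are elements of a finite group $G$ and both $E(g)$ and $E(h)$ have rank at most $r$, then $E(gh)$ has $r$-bounded rank.
\end{lemma}

\begin{proof}
Put $G_0=G$ and $G_{i+1}=[G_i,g]$, and let $K=[K,g]$ be the last term of this series. Clearly $E(g)\leq K$. Guralnick and Tracey \cite[Theorem~1.4]{GT} proved that a finite group $K$ with an automorphism $\alpha$ such that $K=[K,\alpha]$ is generated by the minimal Engel sink of $\alpha$. Hence $E(g)=K$. Each $G_{i+1}\langle g\rangle$ is normal in $G_i\langle g\rangle$, so $A=K\langle g\rangle$ is a subnormal subgroup with $g\in A$ and $\g_\infty(A)=E(g)$. Let $B$ be the corresponding subgroup for $h$.

By theorems of Wielandt (\cite{Wie}; see also \cite[Ch.~1 and~4]{LS}), the join $J$ of subnormal subgroups $A,B$ of a finite group is subnormal, and $\g_\infty(J)=\g_\infty(A)\g_\infty(B)$. Since $gh\in J$, every sequence $[x,{}_n\,gh]$ enters $J$ and then $\g_\infty(J)$. Thus $E(gh)$ lies in the subgroup $E(g)E(h)$, and Lemma~\ref{l-prod} applies.
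\end{proof}

We also need two standard facts on finite $p$-groups.

\begin{lemma}\label{l-p}
Let $P$ be a finite $p$-group.
\begin{itemize}
\item[\rm (a)] If $P$ has exponent $p$ and rank at most $r$, then $|P|\leq p^{r(r+1)/2}$.
\item[\rm (b)] If $\g_c(P)\leq P^p$ for some $c<p$, then $\g_{2c}(P)\leq\g_c(P)^p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A maximal abelian normal subgroup has order at most $p^r$, and the quotient by it embeds in a Sylow $p$-subgroup of $GL_r(\F_p)$.

(b) Write $\g_i=\g_i(P)$. We show by induction on $j\geq0$ that $\g_{c+j}\leq\g_{j+1}^p$. By the Hall--Petrescu formula, the $p$th power of an element of $\g_{j+1}$ is central modulo $\g_{j+2}^p\g_{p(j+1)+1}$. Hence the inclusion for $j$ gives $\g_{c+j+1}\leq\g_{j+2}^p\g_{c+j+2}$. As $P$ is nilpotent, the inclusion for $j+1$ follows. Now take $j=c-1$.
\end{proof}

If a group $H$ acts linearly on a finite-dimensional space $V$ of characteristic $0$, let $\delta(H,V)$ be the sum of the dimensions of the nontrivial composition factors of the $H$-module $V$. This number is unchanged by extension of the field, and does not increase when we pass to a subgroup or a submodule. Eigenvalues are always counted with algebraic multiplicities. The last lemma of this section is a version of a familiar averaging argument for characters.

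\begin{lemma}\label{l-trace}
Let a group $H$ act on a finite-dimensional space $V$ over a field embeddable in $\C$. Let $K$ be a normal subgroup of finite index in $H$, and let $a\in H$. Suppose that every element of $aK$ has at most $r$ eigenvalues different from $1$. Then $\delta(K,V)\leq 2r$. If $K=H$, then $\delta(K,V)\leq 2r-1$.
\end{lemma}

\begin{proof}
We may work over $\C$. Replace $V$ by the direct sum of those $H$-composition factors on which $K$ acts nontrivially. By Clifford's theorem, we then have $C_V(K)=0$ and $\dim V=\delta(K,V)$. The condition on eigenvalues is Zariski closed, so we may replace $H$ and $K$ by the Zariski closures of their images. These are reductive, since $V$ is a faithful semisimple module. A maximal compact subgroup $T$ of $H$ is Zariski dense in $H$. As $K$ has finite index, we may assume that $a\in T$, and $T\cap K$ is Zariski dense in $K$.

The average over $T\cap K$ of the operators $x$ is the projection onto $C_V(K)=0$. Hence the average of $\operatorname{tr}(ax)$ is zero. All eigenvalues of $ax$ have modulus $1$, so $\operatorname{Re}\operatorname{tr}(ax)\geq\dim V-2r$. Therefore $\dim V\leq 2r$. If $K=H$ and $\dim V=2r$, then the continuous function $\operatorname{Re}\operatorname{tr}$ is nonnegative on $T$ and positive at $1$, and cannot have average zero.
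\end{proof}

\section{Finitely generated pro-$p$ groups}\label{s-fg}

In this section $G$ is a finitely generated pro-$p$ group with sinks of finite rank. Our aim is to show that $G$ has finite rank.

The subgroups $D_m=D_m(G)=\prod_{ip^k\geq m}\g_i(G)^{p^k}$ are open, form a base of neighbourhoods of $1$, and satisfy $[D_i,D_j]\leq D_{i+j}$ and $D_i^p\leq D_{pi}$; see \cite[Ch.~11]{DDMS}. Let $L=\bigoplus_{i\geq1} L_i$, where $L_i=D_i/D_{i+1}$, be the associated Lie algebra over $\F_p$, and put $L_{\geq j}=\bigoplus_{i\geq j}L_i$.

The finite groups $M_j=D_j/D_{2j}$ are elementary abelian, so
$$M=\bigoplus_{j\geq1}M_j$$
is a right $\F_pG$-module under conjugation. We filter $M$ by the submodules $M^{(k)}=\bigoplus_j(D_k\cap D_j)D_{2j}/D_{2j}$. The associated graded space is
$$W=\bigoplus_{j\geq 1}L_{\geq j}/L_{\geq 2j}.$$
Let $\rho$ be the representation of $L$ on $W$ induced by the adjoint representation. An operator on $M$ has \emph{weight at least $i$} if it maps each $M^{(k)}$ into $M^{(k+i)}$; it then induces an operator of degree $i$ on $W$. For $g\in D_i$, the operator $g-1$ has weight at least $i$ and induces $\rho(gD_{i+1})$.

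For $b,g\in G$ put $b_k=[b,{}_kg]$ and
$$F_n(b,g)=(g-b_1)(g-b_2)\cdots(g-b_n)\in\F_pG .$$
We have $[xh,g]=[x,g]\,(h^{-1})^{[x,g]}h^g$. By induction on $n$ it follows that for $h\in D_j$ the element $b_n^{-1}[bh,{}_ng]$ lies in $D_j$, and
\begin{equation}\label{e-der}
b_n^{-1}[bh,{}_ng]\,D_{2j}=(hD_{2j})\cdot F_n(b,g)\quad\text{in }M_j .
\end{equation}
Fix a countable dense subset $B$ of $G$.

\begin{lemma}\label{l-ann}
For every $g\in G$ there are $b\in B$ and $n\geq1$ such that $F_n(b,g)$ annihilates~$M$.
\end{lemma}

\begin{proof}
Let $R$ be a sink subgroup of $g$ of rank at most $r$. The closed sets $\{x\mid [x,{}_kg]\in R\text{ for all }k\geq m\}$, where $m\geq 1$, cover $G$. By Baire's theorem one of them contains a coset $bD_t$, and we can take $b\in B$. For this $m$ let
$$S=\langle [x,{}_kg]\mid x\in bD_t,\ k\geq m\rangle\leq R .$$
The formula $y^g=y[y,g]$ shows that $S^g\leq S$.

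Let $j\geq t$, and let $V$ be the image of $S\cap D_j$ in $M_j$. By \eqref{e-der}, $M_jF_m(b,g)\subseteq V$. The space $V$ has dimension at most $r$ and is invariant under $g$ and under the elements $b_k\in S$ for $k\geq m$. These elements generate a $p$-group of transformations of $V$, so $(g-b_{m+1})\cdots(g-b_{m+r})$ annihilates $V$. For $j<t$, the module $M_j$ is annihilated by any product of $t$ elements of the augmentation ideal. Hence we can take $n=m+r+t$.
\end{proof}

\begin{lemma}\label{l-PI}
{\rm (a)} The operator $\rho(z)$ is nilpotent for every homogeneous $z\in L$.

{\rm (b)} The Lie algebra $\rho(L)$ satisfies a nontrivial polynomial identity.
\end{lemma}

\begin{proof}
(a) Let $z=gD_{i+1}$ with $g\in D_i$, and take $b,n$ from Lemma~\ref{l-ann}. Since $b_k\in D_{i+1}$ for $k\geq1$, each factor $g-b_k=(g-1)-(b_k-1)$ has weight at least $i$ and induces $\rho(z)$. Hence $\rho(z)^n=0$.

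(b) For $b\in B$ and $n\geq1$, the set of all $g$ such that $MF_n(b,g)=0$ is closed. These countably many sets cover $G$. By Baire's theorem there are $b,a\in G$ and $n,t\geq1$ such that
\begin{equation}\label{e-coset}
MF_n(b,ah)=0\quad\text{for all }h\in D_t .
\end{equation}
In the algebra of power series over $\F_p$ in non-commuting variables $\alpha,\beta,y_1,\dots,y_n$, consider
$$\Theta=F_n\big(1+\beta,\ (1+\alpha)(1+y_1)\cdots(1+y_n)\big).$$
A group commutator of two series with constant term $1$ equals $1$ modulo terms of degree at least $2$. Therefore $\Theta=(\alpha+y_1+\dots+y_n)^n$ modulo terms of degree greater than $n$. Let $\Psi$ be the sum of the terms of $\Theta$ that involve every $y_i$. Then
$$\Psi=s_n(y_1,\dots,y_n)+\Psi',\qquad s_n(y_1,\dots,y_n)=\sum_{\sigma\in S_n}y_{\sigma(1)}\cdots y_{\sigma(n)},$$
where each monomial of $\Psi'$ involves every $y_i$ and has degree greater than $n$. By inclusion and exclusion, $\Psi$ is an alternating sum of the series obtained from $\Theta$ by setting some of the $y_i$ equal to zero.

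Take $h_i\in D_{k_i}$ with $k_i\geq t$, and substitute $\alpha=a-1$, $\beta=b-1$, $y_i=h_i-1$. This makes sense on each $M_j$, where all sufficiently long monomials act as zero. By \eqref{e-coset}, $\Psi$ becomes the zero operator, while $\Psi'$ becomes an operator of weight at least $k_1+\dots+k_n+1$. Passing to $W$ and using multilinearity, we conclude that $s_n$ vanishes on $\rho(L_{\geq t})$. Then so does $s_m$ for every $m\geq n$.

In the free associative algebra, the Lie element
$$f=\sum_{\sigma\in S_{2n}}[x,u_{\sigma(1)},\dots,u_{\sigma(2n)}]$$
is an integer combination of products $s_k(\dots)\,x\,s_{2n-k}(\dots)$, in which the arguments are complementary sets of the $u_i$. One of $k$, $2n-k$ is at least $n$. So $f$ vanishes for $x\in\rho(L)$ and $u_i\in\rho(L_{\geq t})$. Putting $u_i=[z_{i1},\dots,z_{it}]$ with distinct variables $z_{ij}$, we obtain an identity of $\rho(L)$. It is nontrivial because the monomial $xz_{11}\cdots z_{1t}z_{21}\cdots z_{2n,t}$ occurs in it with coefficient~$1$.
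\end{proof}

\begin{proposition}\label{p-fg}
A finitely generated pro-$p$ group $G$ with sinks of finite rank has finite rank.
\end{proposition}

\begin{proof}
A nilpotent operator is ad-nilpotent. By Lemma~\ref{l-PI} and Theorem~\ref{t-Z}(a), the Lie algebra generated by $\rho(L_1)$ is nilpotent. It is therefore spanned by finitely many operators $\rho(z)$ with $z$ homogeneous, and these are nilpotent. By the Poincar\'e--Birkhoff--Witt theorem, the associative algebra generated by $\rho(L_1)$ is finite-dimensional. It is graded by the degrees of operators on $W$, so $\rho(L_1)^c=0$ for some $c$.

Applying this to the summand $L_{\geq c+1}/L_{\geq 2c+2}$ of $W$, we get $[D_{c+1},{}_cG]\leq D_{2c+2}$. Hence $\g_m(G)\leq D_{m+1}$ for all $m>2c$. If also $p\nmid m$, then $D_m=\g_m(G)D_{m+1}=D_{m+1}$. A finitely generated pro-$p$ group in which $D_m=D_{m+1}$ for some $m$ has finite rank \cite[Theorem~11.4]{DDMS}.
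\end{proof}

\section{Pro-$p$ groups}\label{s-prop}

We use the basic theory of $p$-adic analytic groups \cite[Ch.~4, 8, 9]{DDMS}. A pro-$p$ group $H$ of finite rank has an open normal uniform subgroup and a Lie algebra $\LL(H)$ over $\Q_p$ of dimension at most $\rk(H)$, on which it acts by the adjoint representation $\Ad$. If $K\leq H$, then $\LL(K)\subseteq\LL(H)$, and two subgroups of $H$ with the same Lie algebra are commensurable. For $x$ in a suitable open subgroup, $\Ad x=\exp(\ad\log x)$, and each of the operators $\Ad x$ and $\ad\log x$ is a polynomial over $\Q_p$ in the other. Consequently, every $H$-invariant subspace of $\LL(H)$ is an ideal, and this open subgroup preserves every ideal, even after an extension of scalars.

Put $\delta(H)=\delta(H,\LL(H))$. Let $\nn(H)$ be the smallest $H$-submodule of $\LL(H)$ such that all composition factors of the quotient are trivial. Thus $\nn(H)=\LL(H)\Delta^m$ for all large $m$, where $\Delta$ is the augmentation ideal of $\Q_pH$. If $K\leq H$, then $\delta(K)\leq\delta(H)$ and $\nn(K)\subseteq\nn(H)$.

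\begin{lemma}\label{l-ideal}
If $H$ is a pro-$p$ group of finite rank, then $\dim\nn(H)\leq\delta(H)(\delta(H)+1)/2$.
\end{lemma}

\begin{proof}
Embed $\Q_p$ in $\C$ and put $\LL=\LL(H)\otimes\C$. The Zariski closure of $\Ad H$ in $\operatorname{Aut}\LL$ has a Levi decomposition $\mathbf U\rtimes\mathbf R$, where $\mathbf U$ is connected unipotent and $\mathbf R$ acts completely reducibly \cite{Mos}. Write $\LL=C\oplus V$, where $C$ is the fixed space of $\mathbf R$ and $V$ is the sum of the nontrivial irreducible $\mathbf R$-submodules. Since $\mathbf U$ acts trivially on all composition factors, $\dim V=\delta(H)$.

We have $[V,C]\subseteq V$. Hence $\mathfrak a=V+[V,V]$ contains $[\LL,V]$ and is invariant under $\ad C$, so it is an ideal. It is therefore invariant under an open subgroup of $H$, the Zariski closure of which contains $\mathbf U$. It is also $\mathbf R$-invariant, and $\mathbf R$ acts trivially on $\LL/\mathfrak a$. Thus $\nn(H)\otimes\C\subseteq\mathfrak a$, and the bound follows.
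\end{proof}

Let $H$ be a pro-$p$ group of finite rank. Call $g\in H$ \emph{$r$-small in $H$} if for some $n,m\geq1$ the subgroup $\langle [x,{}_ng]\mid x\in D_m(H)\rangle$ has rank at most $r$.

\begin{lemma}\label{l-small}
Let $H$ be a pro-$p$ group of finite rank, and let $g\in H$.
\begin{itemize}
\item[\rm (a)] If $g$ has a sink subgroup of rank at most $r$, then $g$ is $r$-small in $H$.
\item[\rm (b)] If $g$ is $r$-small in $H$, then $\Ad g$ has at most $r$ eigenvalues different from $1$ on $\LL(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be an open normal uniform subgroup of $H$. The logarithm identifies $U$ with a lattice $\Z_p^d$ in $\LL(H)$. In these coordinates $g$ acts linearly and multiplication is given by the Campbell--Hausdorff series. Hence the map $\varphi_n\colon x\mapsto\log[x,{}_ng]$ is given by power series converging on the whole of $U$.

(a) Let $R\leq H$ be the given sink subgroup. By Baire's theorem, for some $n$ we have $[x,{}_ng]\in R$ for all $x$ in a nonempty open subset of $U$. On this subset $\varphi_n$ takes values in the subspace $\LL(R)$. By the identity theorem for power series, $\varphi_n(U)\subseteq\LL(R)$. Now $\log(R\cap U)$ is a neighbourhood of $0$ in $\LL(R)$, and $\varphi_n(1)=0$. By continuity, $[x,{}_ng]\in R$ for all $x$ close enough to $1$.

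(b) Near the identity, $\varphi_n$ takes values in the Lie algebra of a subgroup of rank at most $r$. So its differential at the identity, which is $(\Ad g-1)^n$, has rank at most $r$.
\end{proof}

The next lemma produces a uniform bound where none was assumed.

\begin{lemma}\label{l-unif}
Let $G$ be a pro-$p$ group with sinks of finite rank. Then the numbers $\delta(H)$, for finitely generated subgroups $H\leq G$, are bounded. If $G$ has sinks of rank at most $r$, then they are at most $2r-1$.
\end{lemma}

\begin{proof}
These numbers are defined by Proposition~\ref{p-fg}, and the last assertion follows from Lemmas~\ref{l-small} and~\ref{l-trace}. If the first assertion fails, then there are finitely generated subgroups $H_1\leq H_2\leq\cdots$ with $\delta(H_i)\to\infty$. Let
$$A_r=\{g\in G\mid g\text{ is $r$-small in }\langle H_i,g\rangle\text{ for every }i\}.$$
For fixed $i,n,m$, the condition that $\langle[x,{}_ng]\mid x\in D_m(\langle H_i,g\rangle)\rangle$ has rank at most $r$ can be tested in the finite quotients of $G$, and so it defines a closed set of elements $g$. Hence $A_r$ is a Borel set. By Lemma~\ref{l-small}(a), $G=\bigcup_rA_r$, so some $A_r$ is not meagre. As Borel sets have the Baire property, this $A_r$ is comeagre in a coset $aU$ of an open normal subgroup $U$. We claim that
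\begin{equation}\label{e-open}
\delta(H_i\cap U)\leq 2r\quad\text{for all }i.
\end{equation}

Fix $i$ and a countable dense abstract subgroup $\Gamma$ of $H_i$. We regard the elements of the free product $\Gamma*\langle X\rangle$ as words $v(X)$ with coefficients in $\Gamma$. Let $\mathcal V$ be the set of words $v$ such that $v(a)\in U$ and the exponent sum of $X$ in $v$ is divisible by $p$. This is a normal subgroup of finite index in $\Gamma*\langle X\rangle$.

For $v\in\mathcal V$, the map $w_v\colon x\mapsto xv(x)$ is a homeomorphism of $G$. To see this, it suffices to check that it is injective on every finite quotient $P\ne 1$ of $G$. Suppose that $w_v(x)=w_v(y)$ in $P$. By induction on $|P|$ we have $y=xz$ with $z\in Z(P)$. Then $w_v(y)=w_v(x)z^e$ with $e\equiv1\pmod p$, so $z=1$. The permutation of $G/U$ induced by $w_v$ fixes $aU$, so $w_v$ maps $aU$ onto itself.

Since $\mathcal V$ is countable, there is $g\in aU$ such that $gv(g)\in A_r$ for all $v\in\mathcal V$. Put $H=\langle H_i,g\rangle$, and let $K$ be the closure of $\{v(g)\mid v\in\mathcal V\}$. Then $K$ is an open normal subgroup of $H$. It contains $\Gamma\cap U$, and hence $H_i\cap U$. For $v\in\mathcal V$ we have $v(g)\in H_i\Phi(H)$, so that $\langle H_i,gv(g)\rangle=H$. By Lemma~\ref{l-small}(b), each element $gv(g)$ has at most $r$ eigenvalues different from $1$ on $\LL(H)$. By continuity the same holds for all elements of $gK$. Lemma~\ref{l-trace} gives $\delta(K)\leq2r$, and \eqref{e-open} follows.

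Choose a finite subset $T$ of $\bigcup_iH_i$ having the same image in $G/U$ as $\bigcup_iH_i$, and let each $t\in T$ have a sink subgroup of rank at most $r_t$ in $G$. Take $i$ so large that $T\subseteq H_i$, and consider the nontrivial composition factors of the $H_i$-module $\LL(H_i)=\LL(H_i\cap U)$. Those on which $H_i\cap U$ acts nontrivially have total dimension at most $2r$, by \eqref{e-open} and Clifford's theorem. The direct sum $V$ of the others is a module for the finite group $H_i/(H_i\cap U)$ without nonzero fixed vectors, so $V=\sum_{t\in T}V(t-1)$. Each $t$ acts semisimply on $V$, so $\dim V(t-1)\leq r_t$ by Lemma~\ref{l-small}. Thus $\delta(H_i)\leq2r+\sum_{t\in T}r_t$ for all large $i$, a contradiction.
\end{proof}

The following lemma extends an observation made in \cite[\S\,3]{AS} for procyclic subgroups.

\begin{lemma}\label{l-core}
Let $R$ be a subgroup of finite rank in a pro-$p$ group $G$. If $R$ is commensurable with all its conjugates, then $\bigcap_{x\in G}R^x$ is open in $R$.
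\end{lemma}

\begin{proof}
The subgroups $R^{p^k}$ form a base of open neighbourhoods of $1$ in $R$. So the closed sets $\{x\in G\mid R^{p^k}\leq R^x\}$ cover $G$, and one of them contains a coset $aU$ of an open normal subgroup. The subgroup $S=\bigcap_{u\in U}R^{au}$ is normalized by $U$ and satisfies $R^{p^k}\leq S\leq R^a$. Thus $S$ has finitely many conjugates, all commensurable with $R$. Their intersection is $\bigcap_{x\in G}R^x$.
\end{proof}

\begin{theorem}\label{t-prop}
A pro-$p$ group $G$ with sinks of finite rank has a normal subgroup $N$ of finite rank such that $G/N$ is locally nilpotent. If $G$ has sinks of rank at most $r$, then $N$ can be chosen of rank at most $r(2r-1)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l-ideal} and~\ref{l-unif}, there is a finitely generated subgroup $H_0$ for which $\nn=\nn(H_0)$ has the largest possible dimension. If the sinks have rank at most $r$, then $\dim\nn\leq r(2r-1)$. We have $\nn(H)=\nn$ for every finitely generated $H\geq H_0$.

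Choose a uniform subgroup $R\leq H_0$ with $\LL(R)=\nn$; its rank is $\dim\nn$. For $x\in G$, the subspace $\nn=\nn(\langle H_0,x\rangle)$ is invariant under $\Ad x$, so $R^x$ is commensurable with $R$. By Lemma~\ref{l-core}, $G$ has a normal subgroup $N$ that is open in $R$.

It remains to show that $H/N$ is nilpotent for every finitely generated $H\geq H_0$. Since $\LL(H/N)=\LL(H)/\nn(H)$, we have $\delta(H/N)=0$. But every pro-$p$ group $Y$ of finite rank with $\delta(Y)=0$ is nilpotent, by induction on $\dim \LL(Y)$. Indeed, if $\LL(Y)=0$, then $Y$ is a finite $p$-group. Otherwise $Y$ fixes a nonzero vector of $\LL(Y)$. The exponential of a small nonzero multiple of this vector generates an infinite central subgroup, and the induction hypothesis applies to the quotient.
\end{proof}

\section{Finite $p$-groups for large primes}\label{s-large}

A Cartesian product of locally nilpotent groups need not be locally nilpotent, so Theorem~\ref{t-prop} does not settle the pronilpotent case. We need a bound for the nilpotency class that is independent of $p$. We first obtain it for Lie rings. In this section operators act on the right, and $x\ad g=[x,g]$.

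\begin{lemma}\label{l-assoc}
For every $n$ there are positive integers $c,k,e$ with the following property. Let $L$ be a Lie ring of $p$-power order, where $p>e$, and let $t\geq 0$. If $\rk(L(\ad g)^n)\leq t$ for all $g\in L$, then $\rk(L\ad g_1\cdots\ad g_c)\leq kt$ for all $g_1,\dots,g_c\in L$. In particular, if $L$ is $n$-Engel, then $\g_{c+1}(L)=0$.
\end{lemma}

\begin{proof}
Let $A$ be the quotient of the free unital associative $\Q$-algebra on $x_1,x_2,\dots$ by the ideal generated by the $n$th powers of all Lie polynomials. Let $\mathfrak f\subseteq A$ be the image of the free Lie algebra. Form the semidirect sum of $\mathfrak f$ and the right $\mathfrak f$-module $A$, the latter being an abelian ideal. For $y\in\mathfrak f$ we have $y^n=0$, and hence $(\ad y)^{2n-1}=0$ on $\mathfrak f$. So the semidirect sum is $(3n-1)$-Engel, and it is nilpotent by Theorem~\ref{t-Z}(b). Therefore $1\cdot x_1\cdots x_c=0$ in $A$ for some $c$. Clearing denominators, we obtain an equation
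$$e\,x_1\cdots x_c=\sum_{i=1}^ku_iy_i^nv_i$$
in the free associative ring, where $e\geq1$ and the $y_i$ are Lie polynomials with integer coefficients. Substitute $\ad g_j$ for $x_j$ when $j\leq c$, and $0$ for the other variables.
\end{proof}

In the next lemma we choose an element with the largest image, as in B.~H.~Neumann's theorem on groups with boundedly finite conjugacy classes \cite{Neu}.

\begin{lemma}\label{l-multi}
Let $f\colon A_1\times\dots\times A_m\to B$ be a multi-additive map of finite abelian $p$-groups. Suppose that every homomorphism obtained from $f$ by fixing all arguments but one has image of rank at most $t$. If $p$ is large enough in terms of $m$ and $t$, then the values of $f$ generate a subgroup of $(m,t)$-bounded rank.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Put $A=A_2\otimes\dots\otimes A_m$, and for $a\in A_1$ let $f_a\colon A\to B$ be the induced homomorphism. By induction, the ranks of the groups $f_a(A)$ are at most some $(m,t)$-bounded number $s$. We assume that $p>s+1$. Choose $a_0$ such that $I=f_{a_0}(A)$ has the largest possible order, and let $K=\ker f_{a_0}$. We claim that $f_a(K)\leq I$ for all $a\in A_1$.

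Suppose that $f_a(u_0)\notin I$ for some $u_0\in K$. Write $I$ as a direct sum of cyclic groups generated by $f_{a_0}(u_1),\dots,f_{a_0}(u_k)$, of orders $p^{e_1},\dots,p^{e_k}$, where $k\leq s$. There are homomorphisms $\chi_0,\dots,\chi_k\colon B\to\Q_p/\Z_p$ such that $\chi_0(f_a(u_0))\ne0$ and the matrix $\big(\chi_i(f_{a_0}(u_j))\big)_{0\leq i,j\leq k}$ is the image of
$$X=\operatorname{diag}(0,p^{-e_1},\dots,p^{-e_k}).$$
Lift $\big(\chi_i(f_a(u_j))\big)$ to a matrix $Y$ over $\Q_p$. The coefficient of $\lambda$ in the polynomial $\det(X+\lambda Y)$ is $Y_{00}\,p^{-e_1-\dots-e_k}$, whose $p$-adic absolute value exceeds $|I|$. The degree of this polynomial is less than $p$. Hence for some integer $\lambda$ its absolute value equals the largest absolute value of its coefficients, and so exceeds $|I|$. By the Smith normal form, the columns of $X+\lambda Y$ generate a subgroup of $(\Q_p/\Z_p)^{k+1}$ of order at least $|\det(X+\lambda Y)|_p>|I|$. This subgroup is a section of $f_{a_0+\lambda a}(A)$, contrary to the choice of $a_0$. The claim is proved.

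The $p$-group $A/K\cong I$ is generated by the images of at most $s$ decomposable tensors $w_j$. By the claim, all values of $f$ lie in $I+\sum_j\{f_a(w_j)\mid a\in A_1\}$. This subgroup has rank at most $s+st$.
\end{proof}

The next two lemmas imitate the Fitting decomposition of a Lie algebra with respect to a regular element. For an element $g$ of a Lie ring $L$, let $S_n(g)$ be the subring, and $I_n(g)$ the ideal, generated by $L(\ad g)^n$.

\begin{lemma}\label{l-sub}
Let $L$ be a Lie ring of $p$-power order and of rank at most $s$. Then $I_m(g)\leq S_n(g)$ for all $g\in L$, where $m=3^{s^2}n$.
\end{lemma}

\begin{proof}
Put $T=\ad g$, and consider the commuting operators $X=T\otimes1$ and $Y=1\otimes T$ on $L\otimes L$. The bracket $L\otimes L\to L$ intertwines $X+Y$ with $T$. The polynomial $X^{3n}=X^n((X+Y)-Y)^{2n}$ lies in the ideal of $\Z[X,Y]$ generated by $(X+Y)^n$ and $X^nY^n$. Hence
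$$[LT^{3n},L]\leq LT^n+[LT^n,LT^n]\leq S_n(g).$$
Since $S_{3n}(g)\leq S_n(g)$ and $\ad L$ consists of derivations, it follows that $[S_{3n}(g),L]\leq S_n(g)$. This holds for every $n$, so $[LT^m,{}_kL]\leq S_n(g)$ for $0\leq k\leq s^2$.

The subring $\Lambda$ of $\End L$ generated by $1$ and $\ad L$ has rank at most $s^2$. Let $\Lambda_k$ be the additive span of the products of at most $k$ elements of $\ad L$. The images of the $\Lambda_k$ in $\Lambda/p\Lambda$ increase strictly until they fill this space. Hence $\Lambda=\Lambda_{s^2}$, and $I_m(g)=LT^m\Lambda\leq S_n(g)$.
\end{proof}

\begin{lemma}\label{l-reg}
For all $s,m$ there is $k$ such that, if $p>k$ and $L$ is a Lie ring of $p$-power order and of rank at most $s$, then $\g_k(L)\leq I_m(g)$ for some $g\in L$.
\end{lemma}

\begin{proof}
Otherwise, for every $i$ there are a prime $p_i>i$ and a Lie ring $L_i$ of $p_i$-power order and of rank at most $s$ such that $\g_i(L_i)\not\leq I_m(g)$ for all $g\in L_i$. Let $O$ and $L$ be the ultraproducts of the rings $\Z_{p_i}$ and of the $L_i$ over a nonprincipal ultrafilter. Then $O$ is a valuation ring containing $\Q$, and $L$ is a Lie algebra over $O$. As a module, $L=Oe_1\oplus\dots\oplus Oe_s$, where $Oe_j\cong O/a_jO$ for some $a_j\in O$.

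Choose structure constants in $O$ for the generators $e_j$. They give a matrix $A(t)$ over $O[t_1,\dots,t_s]$ representing $\ad(\sum t_je_j)$. For a prime ideal $\mathfrak q$ of $O$, let $\kappa(\mathfrak q)$ be the field of fractions of $O/\mathfrak q$; it has characteristic $0$. The Lie algebra $L\otimes_O\kappa(\mathfrak q)$ has basis $\{e_j\mid a_j\in\mathfrak q\}$, and its adjoint operators are given by the reduction of the corresponding principal submatrix of $A(t)$.

Consider the nonzero coefficients $f\in O[t_1,\dots,t_s]$ of the characteristic polynomials of all principal submatrices of $A(t)$. There are finitely many of them. As $O$ is a valuation ring, each has the form $c_ff_0$, where $c_f\in O$ and some coefficient of $f_0$ is a unit. The residue field of $O$ is infinite, so there is $\tau\in O^s$ for which all the $f_0(\tau)$ are units. Then, for every $\mathfrak q$, we have $f(\tau)\in\mathfrak q$ only if $f$ is the zero polynomial modulo $\mathfrak q$. Therefore $g=\sum\tau_je_j$ is a regular element of every one of the algebras $L\otimes_O\kappa(\mathfrak q)$. Its Fitting null component in such an algebra is a Cartan subalgebra, and so is nilpotent.

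Represent $g$ by a sequence $g_i\in L_i$. The ultraproduct $M$ of the rings $M_i=L_i/I_m(g_i)$ is a quotient of $L$ on which $(\ad g)^m=0$. Hence each $M\otimes_O\kappa(\mathfrak q)$ is an image of the Cartan subalgebra just mentioned, and is nilpotent.

We deduce that $\ad x$ is nilpotent on $M$ for every $x\in M$. Regard $M$ as a finitely generated module over the polynomial ring $O[T]$, with $T$ acting as $\ad x$. If this action is not nilpotent, then some prime ideal $\mathfrak P$ of $O[T]$ contains the annihilator of $M$ but not $T$. By Nakayama's lemma $M\otimes_{O[T]}\kappa(\mathfrak P)\ne0$, and $T$ acts invertibly on this space. But this space is obtained by base change from $M\otimes_O\kappa(\mathfrak P\cap O)$, on which $T$ is nilpotent. This is impossible.

On the other hand, $p_i\to\infty$ and $\g_i(M_i)\ne0$. By Lemma~\ref{l-assoc}, for each $n$ only finitely many of the $M_i$ are $n$-Engel. So we can choose $x_i\in M_i$ such that, for each $n$, we have $(\ad x_i)^n\ne0$ for all large $i$. The corresponding element of $M$ is not ad-nilpotent, a contradiction.
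\end{proof}

\begin{proposition}\label{p-lie}
For all $n,t$ there is $l$ with the following property. If $p>l$ and $L$ is a Lie ring of $p$-power order such that $\rk(L(\ad g)^n)\leq t$ for all $g\in L$, then $\g_l(L)\leq S_n(g)$ for some $g\in L$.
\end{proposition}

\begin{proof}
Throughout, $p$ is large in terms of $n,t$, and ``bounded'' means $(n,t)$-bounded. Take $c$ from Lemma~\ref{l-assoc}, and consider the left-normed commutator $[x_1,\dots,x_{2c}]$ as a function of one argument $x_i$. If $i\leq c$, this function factors through a product of $c$ operators from $\ad L$. If $i>c$, it factors through $\ad[x_1,\dots,x_{i-1}]$, which is a signed sum of boundedly many products of at least $c$ such operators. In both cases its image has bounded rank. By Lemma~\ref{l-multi}, $K=\g_{2c}(L)$ has bounded rank.

So the image of $L$ in $\End K$ has bounded rank. Let $L_1$ be a subring, generated by $K$ and boundedly many other elements, that has the same image. As $L_1/K$ is nilpotent of class less than $2c$, the rank of $L_1$ is bounded. Lemmas~\ref{l-sub} and~\ref{l-reg}, applied to $L_1$, give a bounded $k$ and an element $g$ such that $\g_k(L_1)$ lies in the subring generated by $L_1(\ad g)^n$. Hence
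$$\g_{2c+k}(L)=[K,{}_kL]=[K,{}_kL_1]\leq\g_k(L_1)\leq S_n(g).\qedhere$$
\end{proof}

\begin{theorem}\label{t-large}
For all $n,r$ there is $c$ with the following property. If $p>2c$ and $P$ is a finite $p$-group such that $\rk(E_n(g))\leq r$ for all $g\in P$, then $\g_c(P)\leq E_n(g)$ for some $g\in P$. In particular, $\rk(\g_c(P))\leq r$.
\end{theorem}

\begin{proof}
Put $t=r(r+1)/2$. The subgroup $E_n(g)$ is normalized by $g$. By Lemma~\ref{l-p}(a), the image of $E_n(g)\langle g\rangle$ in $P/P^p$ has order at most $p^{t+1}$, so $P/P^p$ satisfies the law $[x,{}_{n+t+1}y]=1$. By Theorem~\ref{t-Z}(c), we can choose an $(n,r)$-bounded $c$ such that $\g_c(P)\leq P^p$ whenever $p>2c$. We also take $c$ to be at least the number $l$ given by Proposition~\ref{p-lie} for $n,t$. By Lemma~\ref{l-p}(b),
\begin{equation}\label{e-frat}
\g_{2c}(P)\leq\Phi(\g_c(P)).
\end{equation}

The group $\bar P=P/\g_{2c}(P)$ has class less than $p$. The Lazard correspondence \cite[Ch.~10]{Khu} gives a Lie ring $L$ on the same set, whose subrings are the subgroups of $\bar P$, and which has the same element orders and the same lower central series. Let $g\in\bar P$, and let $E$ be the subgroup $E_n(g)$ of $\bar P$. The subring $\{x\in E\mid px=0\}$ is a subgroup of exponent dividing $p$ and of rank at most $r$. By Lemma~\ref{l-p}(a), the additive group of $E$ has rank at most $t$.

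For $x\in L$ and $\lambda\in\Z$, the Campbell--Hausdorff formula expresses the group commutator $[x^\lambda,{}_ng]\in E$ as $\sum_{i=1}^{2c-1}\lambda^iw_i$, where $w_i$ is the part of degree $i$ in $x$. Here $w_1=x(\exp(\ad g)-1)^n$. Taking $\lambda=1,\dots,2c-1$ and inverting a Vandermonde matrix, we obtain $w_1\in E$. The operator $\exp(\ad g)-1$ is the product of $\ad g$ and an invertible operator commuting with it. Hence $L(\ad g)^n\leq E$, and so $S_n(g)\leq E$.

Proposition~\ref{p-lie} now applies to $L$ and yields $g\in P$ such that $\g_c(P)\leq E_n(g)\g_{2c}(P)$. Then $\g_c(P)=(E_n(g)\cap\g_c(P))\,\g_{2c}(P)$, and \eqref{e-frat} gives $\g_c(P)\leq E_n(g)$.
\end{proof}

\section{Profinite groups}\label{s-prof}

For a pronilpotent group $G$ we write $G_p$ and $G_\pi$ for its Sylow and Hall subgroups, and $x_p$ for the $p$-component of an element $x$. Note that $x_p\in\langle x\rangle$.

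\begin{proposition}\label{p-pronil}
The conclusions of Theorem~\ref{t-prop} hold for every pronilpotent group $G$ with sinks of finite rank.
\end{proposition}

\begin{proof}
If $G$ has sinks of rank at most $r$, put $r_k=r$ for all $k$. If no bound is given, put $r_k=k$. We claim that for some $k$ the following holds for all but finitely many primes $p$:
\begin{equation}\label{e-almost}
\rk(E_k(g))\leq r_k\quad\text{for all }g\in G_p.
\end{equation}
If not, there are distinct primes $p_1,p_2,\dots$ and elements $g_k\in G_{p_k}$ with $\rk(E_k(g_k))>r_k$. The element $g=\prod_kg_k$ has a sink subgroup $R$ such that $\rk(R)\leq r_k$ for all large $k$. For each such $k$ choose $x_k\in G_{p_k}$ with $[x_k,{}_kg_k]\notin R$, and let $x$ be the product of these $x_k$. For all sufficiently large $k$ the subgroup $R$ contains $[x,{}_kg]$, and hence its $p_k$-component $[x_k,{}_kg_k]$. This contradiction proves the claim.

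We apply Theorem~\ref{t-large} to the finite quotients of the groups $G_p$ satisfying \eqref{e-almost}. It gives a number $c$ such that $N_p=\g_c(G_p)$ has rank at most $r_k$ for all but finitely many $p$. For the remaining primes take $N_p\leq G_p$ from Theorem~\ref{t-prop}. Then $N=\prod_pN_p$ has finite rank, which is at most $r(2r-1)$ in the bounded case. The group $G/N$ is a direct product of a nilpotent group and finitely many locally nilpotent groups.
\end{proof}

\begin{theorem}\label{t-prof}
Theorem~\ref{t-main} holds for profinite groups.
\end{theorem}

\begin{proof}
For $g\in G$, let $e(g)$ be the supremum of $\rk(E(gU))$ over all finite quotients $G/U$. It does not exceed the rank of any sink subgroup of $g$, so it is finite. The sets $\{g\mid e(g)\leq k\}$ are closed. By Baire's theorem, $e$ is bounded on a nonempty open set $X$. We have $G=TX$ for some finite set $T$, so $e$ is bounded on $G$ by Lemma~\ref{l-mult}. If $G$ has sinks of rank at most $r$, then of course $e(g)\leq r$ for all $g$.

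The pronilpotent residual $\g_\infty(G)$ maps onto the nilpotent residual of each finite quotient. By Theorem~\ref{t-KS}(a) it has finite rank, which is $r$-bounded in the bounded case. It remains to apply Proposition~\ref{p-pronil} to $G/\g_\infty(G)$.
\end{proof}

For $r=1$ this argument, together with Theorem~\ref{t-KS}(b), gives a subgroup $N$ that is an extension of one procyclic group by another. To obtain a procyclic subgroup we separate the primes involved in the two factors.

\begin{proof}[Proof of Theorem~\ref{t-cyc}]
By Theorem~\ref{t-KS}(b), $C=\g_\infty(G)$ is procyclic. Let $\pi$ be the set of primes $p$ with $C_p\ne1$. For $p\in\pi$, the group $G$ acts on all sections of $C$ of order $p$ through one character $\chi_p\colon G/C\to\F_p^{\times}$. This character is nontrivial, because $[C,G]=C$.

Let $Q$ be a minimal subgroup such that $G=CQ$; it exists by compactness and Zorn's lemma. Then $C\cap Q\leq\Phi(Q)$, so $Q$ is pronilpotent. Hence $Q$ acts trivially on each section of $C\cap Q$ of prime order. As every $\chi_p$ is nontrivial on $Q$, it follows that $C\cap Q=1$.

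We claim that $Q_\pi$ is an Engel group. Suppose that $x,g\in Q_\pi$ and $[x,{}_ng]\ne1$ for all $n$. For $p\in\pi$, let $n_p$ be the least $n$ such that $[x_p,{}_ng_p]=1$, with $n_p=\infty$ if there is no such $n$. Then $\sup n_p=\infty$. We construct a set $\sigma\subseteq\pi$ and an element $h\in Q$ such that
\begin{equation}\label{e-sigma}
\sup_{p\in\sigma}n_p=\infty,\qquad h_p=g_p\ \text{ and }\ \chi_p(h)\ne1\quad\text{for all }p\in\sigma .
\end{equation}

If $n_p=\infty$ for some $p$, take $\sigma=\{p\}$ and $h=g_pd$, where $d\in Q_{p'}$ and $\chi_p(d)\ne1$. Otherwise choose an infinite set $\tau\subseteq\pi$ along which $n_p\to\infty$. Each of the sets $\{d\in Q\mid\chi_p(d)\ne1\}$, for $p\in\tau$, has normalized Haar measure at least $1/2$, so some $d$ belongs to infinitely many of them. Shrinking $\tau$, we may assume that $\chi_p(d)\ne1$ for all $p\in\tau$. For each $p\in\tau$ there is a prime $\ell(p)$ dividing $p-1$ such that $\chi_p(d_{\ell(p)})\ne1$. Since $\ell(p)<p$, we can colour the primes with two colours, in increasing order, so that $p$ and $\ell(p)$ have different colours for each $p\in\tau$. Let $\sigma$ be an infinite subset of $\tau$ of one colour. Define $h$ by $h_p=g_p$ for $p\in\sigma$ and $h_q=d_q$ for $q\notin\sigma$. For $p\in\sigma$ we have $\ell(p)\notin\sigma$, so the $\ell(p)$-part of $\chi_p(h)$ is nontrivial. Thus \eqref{e-sigma} holds.

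Let $R$ be a procyclic sink subgroup of $h$. Choose $n$ with $[x,{}_nh]\in R$, and then $p\in\sigma$ with $n_p>n$. The $p$-component $[x_p,{}_ng_p]$ is a nontrivial element of $R\cap Q_p$. Since $\chi_p(h)\ne1$, the map $y\mapsto[y,h]$ is an automorphism of $C_p$. It takes generators to generators, so $C_p\leq R$. Thus the procyclic pro-$p$ group $R_p$ has two nontrivial subgroups with trivial intersection. This contradiction proves the claim. By \cite{WZ}, the group $Q_\pi$ is locally nilpotent.

By Proposition~\ref{p-pronil} with $r=1$, the group $Q_{\pi'}$ has a normal procyclic subgroup $N_0$ with locally nilpotent quotient. The subgroup $N_0\cap[Q,Q]$ has the same properties, so we may assume that $N_0\leq[Q,Q]$. Then $N_0$ centralizes $C$, since $\operatorname{Aut}C$ is abelian. The orders of $C$ and $N_0$ are coprime, so $N=C\times N_0$ is procyclic. It is normal in $G$, and $G/N\cong Q_\pi\times Q_{\pi'}/N_0$ is locally nilpotent.
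\end{proof}

\section{Compact groups}\label{s-comp}

Let $G_0$ denote the identity component of a compact group $G$. We use the following facts from \cite[Ch.~9]{HM}. The group $G_0/Z(G_0)$ is a Cartesian product $\prod_iS_i$ of simple compact connected Lie groups, and $[G_0,G_0]$ is a quotient of the product of their simply connected covers. By Lee's supplement theorem \cite[Theorem~9.41]{HM}, $G=G_0Q$ for some profinite subgroup $Q$.

\begin{lemma}\label{l-ranks}
{\rm (a)} A compact Lie group has finite rank.

{\rm (b)} Let $A$ be a compact connected abelian group with character group $X$, and let $m=\dim_\Q X\otimes\Q$, possibly infinite. Then $m\leq\rk(A)\leq2m$.
\end{lemma}

\begin{proof}
(a) A subgroup $H$ of the unitary group $U(n)$ is the product of $H_0$, which is generated by two elements, and a finite subgroup. The latter has $n$-bounded rank by Jordan's theorem.

(b) A torus of dimension $k$ has rank $k$. Every subgroup $\Z^k$ of $X$ gives such a quotient of $A$, so $m\leq\rk(A)$. If $m$ is finite, then $\Z^m\leq X\leq\Q^m$. So $A$ has a subgroup that is an image of $\widehat\Z^m$, with quotient a torus of dimension $m$.
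\end{proof}

\begin{lemma}\label{l-conn}
Let $A$ be a connected abelian subgroup of a compact group, normalized by an element $g$, and suppose that $[A,g,g]=[A,g]$. Then every sink subgroup $R$ of $g$ contains $[A,g]$.
\end{lemma}

\begin{proof}
The subgroups $\{a\in A\mid[a,{}_ng]\in R\}$, where $n\geq 1$, cover $A$. By Baire's theorem one of them is open, and hence equals $A$. Thus $[A,g]=[A,{}_ng]\leq R$.
\end{proof}

We can now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{t-main}]
We call a rank \emph{admissible} if it is finite and, in the case where $G$ has sinks of rank at most $r$, also $r$-bounded. We factor out two normal subgroups of admissible rank and then apply Theorem~\ref{t-prof}.

In $G_0/Z(G_0)=\prod_iS_i$ choose a maximal torus $T_i$ of each $S_i$ and an element $g_i\in N_{S_i}(T_i)$ inducing a Coxeter element of the Weyl group. This element fixes no nonzero vector in the Lie algebra of $T_i$, so $[T_i,g_i]=T_i$. By Lemma~\ref{l-conn}, $\prod_iT_i$ lies in every sink subgroup of $(g_i)$. Hence $\sum_i\dim T_i$ is finite, and at most $r$ in the bounded case. Thus $[G_0,G_0]$ is a semisimple Lie group, and in the bounded case it belongs to a finite list depending only on $r$. By Lemma~\ref{l-ranks}(a), its rank is admissible. So we may assume that $A=G_0$ is abelian.

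Let $X$ be the character group of $A$, and put $V=X\otimes\Q$. The compact group $G$ acts continuously on the discrete group $X$, and so has finite orbits. Therefore $V$ is a union of finite-dimensional submodules, on each of which $G$ acts through a finite quotient by an open subgroup. In particular, $\ker(g-1)^2=\ker(g-1)$ on $V$ for each $g\in G$, which by duality means that $[A,g,g]=[A,g]$. The character group of $[A,g]$ is $X/C_X(g)$. By Lemmas~\ref{l-conn} and~\ref{l-ranks}(b), the number $m(g)=\dim V/C_V(g)$ does not exceed the rank of any sink subgroup of $g$.

The sets $\{g\mid m(g)\leq k\}$ are closed, since the condition can be tested on finite-dimensional submodules. Moreover, $m(gh)\leq m(g)+m(h)$. By Baire's theorem and compactness, $m$ is bounded on $G$ by some positive integer $k$; in the bounded case we take $k=r$. By Maschke's theorem $V=C_V(G)\oplus V'$, where $V'$ is the sum of the nontrivial irreducible submodules. By Lemma~\ref{l-trace}, each finite-dimensional submodule of $V'$ has dimension at most $2k$, so $\dim V'\leq 2k$. The connected group $[A,G]$ has character group $X/C_X(G)$, and hence has rank at most $4k$. Factoring it out, we may assume that $A$ is central in $G$.

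Write $G=AQ$ with $Q$ profinite. By Theorem~\ref{t-prof}, $Q$ has a normal subgroup $N$ of admissible rank such that $Q/N$ is locally nilpotent. Since $A$ is central, $N$ is normal in $G$. The group $G/N$ is an image of $A\times Q/N$, and is therefore locally nilpotent.
\end{proof}

\end{document}
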